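\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\m{\mathbb}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\\}

\begin{document}
\title{Irregular surfaces with canonical map of every degree from 4 to 24}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generically finite canonical map of an irregular surface has degree at most $27$, and Rito has shown that this value is attained. We prove that every degree from $4$ to $24$ is also attained, by a surface with $p_g=3$ and $q=1$. This leaves $25$ and $26$ as the only undecided degrees greater than $3$. The surfaces are explicit and the proofs use no computer.

\noindent 2020 MSC: 14J29, 14E20.
\end{abstract}

{\bf Keywords:} Surface of general type, Canonical map, Irregular surface.

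\section{Introduction}

Consider a smooth minimal complex surface $S$ of general type whose canonical map $\phi$ is generically finite, of degree $d$. The Bogomolov--Miyaoka--Yau inequality gives Beauville's bound \cite{Be}
\begin{equation}\label{bound}
d\,(p_g-2)\leq K^2\leq 9\chi=9(1-q+p_g).
\end{equation}
So $d\leq 36$, and $d\leq 27$ when $S$ is irregular. Rito \cite{Ri2} proved that both maxima are attained, using \'etale coverings of a fake projective plane and of the Cartwright--Steger surface. Lai and Yeung \cite{LY} give more surfaces with $d=36$.

The next problem is to find all the values that occur below these maxima, see the survey \cite{MP}. Many regular examples are known, for instance those of \cite{FG}, \cite{Fa} and \cite{GPR}. Irregular examples are harder to come by: if $p_g=3$ then $\chi\leq 3$, so a degree close to $24$ forces $K^2$ to be close to $8\chi$ or larger. Apart from \cite{Ri2}, the closest results are Rito's surface with $q=2$, $d=16$ \cite{Ri1} and the surface of Gleissner, Pignatelli and Rito with $q=1$, $d=24$ \cite{GPR}. We know of no irregular surface with $17\leq d\leq 23$ in the literature.

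We prove the following.

\begin{theorem}\label{main}
For every integer $d$ with $4\leq d\leq 24$ there is a minimal surface of general type with $p_g=3$ and $q=1$ whose canonical map has degree $d$ onto $\m P^2$.
\end{theorem}

Together with \cite{Ri2}, this shows that an integer $d\geq 4$, $d\neq 25,26$, is the degree of the canonical map of an irregular surface if and only if $d\leq 27$.

Remark: we have not been able to decide the cases $d=25,26$. By (\ref{bound}), such a surface has $p_g=3$, $q=1$ and $K^2>8\chi$. Thus Theorem \ref{main} covers all degrees $d\geq 4$ that are possible for irregular surfaces with $K^2\leq 8\chi$.

The degrees $18,\ldots,24$ come from quotients $(C'\times C)/(A_4\times\m Z/2)$, all with the same curve $C$ of genus $7$. The odd values are reached by moving a branch point of $C'$ until the canonical system acquires exactly one more base point. The degrees $6,\ldots,17$ come from bidouble coverings of the symmetric square of an elliptic curve, and the degrees $4,5$ from cyclic quotients of products.

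The general methods are known. Canonical maps of quotients of products are studied through their base points in \cite{GPR}, \cite{FG}, \cite{Fa}, and group actions with elliptic quotient, like the one on $C$, are used for surfaces with $p_g=q=1$ in \cite{CP}. Singular bidouble coverings were developed by Catanese \cite{Ca}.

We write $\equiv$ for linear and $\sim$ for numerical equivalence, and $\omega=e^{2\pi i/3}$. A surface with generically finite canonical map is of general type, and $p_g$, $q$, $d$ are birational invariants. So it suffices to construct a smooth model in each case.

\section{Degree of a net}

Suppose that a net of curves of class $M$ on a smooth surface has finitely many base points. The \emph{multiplicity} $m_p$ of a base point $p$ is the local intersection number of two general members. If $M^2-\sum m_p>0$, this number is the degree of the map to $\m P^2$ given by the net. We apply this in two situations.

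First let a finite group $G$ act faithfully on two curves $C',C$, and let $S$ be a resolution of the quotient of $C'\times C$ by the diagonal action. Then (see \cite{Se})
\begin{equation}\label{pq}
H^0(K_S)=\big(H^0(K_{C'})\otimes H^0(K_C)\big)^G,\qquad q(S)=g(C'/G)+g(C/G).
\end{equation}
If $p_g(S)=3$, the net of invariant forms on $C'\times C$ has degree $|G|\deg(\phi)$.

The second situation is the following.

\begin{lemma}\label{bidouble}
Let $Y$ be a smooth surface with $p_g=0$ and $q=1$. Let $Z_i,D_i$, $i=1,2,3$, be non-zero effective divisors such that
$$h^0(Z_i)=1,\qquad h^1(Z_i)=0,\qquad D_i\equiv Z_j+Z_k-Z_i-K_Y$$
for $\{i,j,k\}=\{1,2,3\}$. Assume that $D=D_1+D_2+D_3$ is reduced, and that its singularities are double points or ordinary triple points. Then the divisors $M_i:=D_i+2Z_i$ are linearly equivalent, and there is a surface with $p_g=3$, $q=1$ whose canonical map has the same degree as the net $\langle M_1,M_2,M_3\rangle$.
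\end{lemma}

\begin{proof}
We have $M_i\equiv Z_1+Z_2+Z_3-K_Y$. The classes $L_i:=Z_i-K_Y$ satisfy $2L_i\equiv D_j+D_k$ and $L_j+L_k\equiv L_i+D_i$. By \cite{Pa} they define a normal $(\m Z/2)^2$-covering $\pi:X\to Y$ with $\pi_*\mathcal O_X=\mathcal O_Y\oplus\bigoplus\mathcal O_Y(-L_i)$.

The pair $(Y,\frac12D)$ is klt, so $X$ has rational singularities \cite[5.20, 5.22]{KM}. Hence a resolution of $X$ has $p_g=\sum h^0(Z_i)=3$ and $q=1+\sum h^1(Z_i)=1$. The canonical system of $X$ is generated by the divisors $\frac12\pi^*D_i+\pi^*Z_i=\frac12\pi^*M_i$. So $\phi$ followed by squaring the three coordinates equals $\pi$ followed by the map of the net. Both the squaring and $\pi$ have degree $4$.
\end{proof}

\section{The case $18\leq\deg(\phi)\leq 24$}

Indices $j$ are taken modulo $3$. Let $N=\{\pm1\}^3$ and $G=N\rtimes\langle\sigma\rangle$, where $\sigma$ permutes the factors cyclically. Thus $G\cong A_4\times\m Z/2$ has order $24$.

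\subsection{The curves and the canonical forms}

\step{1}
Fix a general $\mu\in\m C$ and set $\nu=(1-\mu)/2$. Let $E$ be the smooth plane cubic with affine equations
$$X_0+X_1+X_2=1,\qquad X_0X_1X_2=\mu\nu^2.$$
The cyclic permutation $\sigma$ acts freely on $E$, so it preserves a non-zero holomorphic form $\alpha$. There are three points $p_j$ at infinity. The function $X_j$ has a double zero at $p_j$ and simple poles at $p_{j\pm1}$. The function $v_j:=X_j-\mu$ has the same poles and a double zero at the point $q_j$ where $X_j=\mu$, $X_{j\pm1}=\nu$. From the equations,
\begin{equation}\label{identity}
v_{j+1}v_{j+2}=\mu\,(X_j-\nu)^2/X_j.
\end{equation}

Let $C\to E$ be the covering given by $z_j^2=v_j$, $j=0,1,2$. It is connected of degree $8$: the functions $v_j$ and $v_{j+1}v_{j+2}$ have simple poles, and $v_0v_1v_2$ is not a square because the $q_j$ are not collinear. It is branched at the $p_j$ with index $2$, so $g(C)=7$. The group $G$ acts on the $z_j$ by sign changes and cyclic permutations, and $g(C/G)=1$.

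Put $t_j=(X_j-\nu)/(z_{j+1}z_{j+2})$. By (\ref{identity}),
\begin{equation}\label{t}
t_j^2=\frac{X_j}{\mu},\qquad z_jt_j=\frac{z_0z_1z_2}{\mu}\cdot\frac{X_j}{X_j-\nu}.
\end{equation}
Let $P_j$ and $Q_j$ be the reduced preimages of $p_j$ and $q_j$, of degrees $4$ and $8$. Then
$${\rm div}(z_j\alpha)=P_j+Q_j,\qquad {\rm div}(t_j\alpha)=3P_j.$$
So $\alpha$, $z_j\alpha$, $t_j\alpha$ form a basis of $H^0(K_C)$. We note that
\begin{equation}\label{ratios}
z_1^2/z_2^2=t_1^2/t_2^2=-1\ \text{ on }P_0,\qquad z_1^2/z_2^2=t_1^2/t_2^2=1\ \text{ on }Q_0.
\end{equation}

\step{2}
We claim that \emph{the form $\sum\omega^jz_j\alpha$ has no common zero with $\sum\omega^jt_j\alpha$, and none with $\sum\omega^{2j}t_j\alpha$}. By symmetry the same then holds for $\sum\omega^{2j}z_j\alpha$.

By (\ref{ratios}), a zero of $\sum\omega^jz_j\alpha$ lies outside all the $P_j$ and $Q_j$. At such a zero we can write $z_j=r+s\omega^j$. Then $3r^2=\sum v_j=1-3\mu$, so $r\neq0$ and $X_j-\nu=z_j^2-\frac32r^2$. Also $s\neq0$, because $\sigma$ acts freely on $E$. Up to a common non-zero factor we have $t_j=z_j^3-\frac32r^2z_j$. This gives
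$$\textstyle\sum\omega^jt_j=9rs^2\neq0,\qquad \sum\omega^{2j}t_j=\frac92r^2s\neq0.$$

\step{3}
Let $B$ be the elliptic curve $y^2=x^3+1$ in case I, and the $x$-line in cases II and III. Let $\sigma$ act on $B$ by $x\mapsto\omega x$. For a function or form on $B$, the subscript $j$ denotes its pullback by $\sigma^j$. We use the following data:
$$
\begin{array}{c|c|c|c|c|c}
 & g & h & \beta & f,\ f' & m\\ \hline
{\rm I} & 2b(y-b)-3a^2(x-a) & y-c & dx/y & y-b,\ x-a & y-b\\
{\rm II} & (x-1)(x-b) & x^3-c & dx & 1,\ x & 1\\
{\rm III} & (x-1)(x^2+bx+b^2) & x^3-c & dx & 1,\ x & x-b
\end{array}
$$
In case I, $(a,b)$ is a general point of $B$. There $g$ is the tangent line at $(a,b)$, so it has one double and one simple zero. In case II, $b$ is general. In case III, either $b$ is general or $b=-1$.

Call a point of $B$ \emph{ordinary} if $x\neq0,\infty$ and $g_0g_1g_2\neq0$ there. We always choose $c$ so that the three zeros of $h$ are ordinary.

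Let $C'\to B$ be the covering $w_j^2=g_jh$, $j=0,1,2$. It is connected of degree $8$, since each $g_j$ has a simple zero where the other two do not vanish. The group $G$ acts on the $w_j$ as on the $z_j$, and $C'/G=\m P^1$. The covering has $6$, $10$, $9$ branch points in the three cases, all of index $2$; the point $\infty$ is one of them only in case II. Hence
\begin{equation}\label{genus}
2g(C')-2=24,\ 24,\ 20\qquad\text{in cases I, II, III.}
\end{equation}

The double covering of $B$ given by $w_j$ has $4$, $6$, $6$ branch points, and the one given by $w_{j+1}w_{j+2}$ has $2$, $4$, $4$. So the corresponding $N$-eigenspaces of $H^0(K_{C'})$ have dimensions $2$ and $1$. They have bases
$$\frac{f_j\beta_j}{w_j},\ \frac{f'_j\beta_j}{w_j}\qquad\text{and}\qquad s_j:=\frac{h\,m_j\beta_j}{w_{j+1}w_{j+2}}.$$

Let $S$ be a resolution of $(C'\times C)/G$. The character of $z_0z_1z_2$ does not occur in $H^0(K_C)$, and in case I the form $\beta\wedge\alpha$ is not $\sigma$-invariant. By (\ref{pq}), $q(S)=1$ and $p_g(S)=3$, and a basis of $H^0(K_S)$ is
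$$\Phi_0=\sum_js_j\wedge t_j\alpha,\qquad
\Phi_1=\sum_j\frac{f_j\beta_j}{w_j}\wedge z_j\alpha,\qquad
\Phi_2=\sum_j\frac{f'_j\beta_j}{w_j}\wedge z_j\alpha.$$

\subsection{Computation of the base points}

We find the base points of $\langle\Phi_0,\Phi_1,\Phi_2\rangle$ on $C'\times C$ according to their image in $B$. The base scheme is $G$-invariant, so one point of $C'$ in each orbit is enough.

\step{4}
\emph{The points with $x=0$ or $x=\infty$.} Leave aside for a moment the point $\infty$ of case II. Then $C'\to B$ is unramified at these points, and we may assume that the ratios $w_j/w_0$ take the value $1$. Up to non-zero constants, $\Phi_1$ and $\Phi_0$ restrict to $\sum\omega^jz_j\alpha$ and $\sum\omega^jt_j\alpha$ on the corresponding copy of $C$. The exception is $\infty$ in case III, where $\Phi_2$ and $\Phi_0$ restrict to $\sum\omega^{2j}z_j\alpha$ and $\sum\omega^{2j}t_j\alpha$. By Step 2 there are no base points.

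Over $\infty$ in case II there are four points of $C'$. At one of them we have a local coordinate $\xi$ with $x=\xi^{-2}$ and $w_j=\omega^j\xi^{-5}(1+O(\xi))$. Up to non-zero constants and the factor $d\xi$,
$$\textstyle\Phi_2=\sum\omega^jz_j\alpha+O(\xi),\qquad \Phi_0=\xi\sum\omega^{2j}t_j\alpha+O(\xi^2),\qquad \Phi_1=O(\xi^2).$$
By Step 2 the base scheme along $\xi=0$ is defined by $\xi$ and $\sum\omega^jz_j\alpha$, so it has length $12$. \emph{In case II the base points over $\infty$ have total multiplicity $48$.}

\step{5}
\emph{The zeros of $g_0g_1g_2$.} First take $x=b$ in case III, where $g_1=g_2=0$ and $g_0\neq0$. Here $\Phi_1,\Phi_2$ restrict to independent combinations of $z_1\alpha$ and $z_2\alpha$. These have no common zero.

Up to $\sigma$, all the other zeros satisfy $g_0=0$ and $g_1g_2\neq0$. Over such a point $\Phi_1$ restricts to a non-zero multiple of $z_0\alpha$. Moreover $s_0$ vanishes there, while $s_1$ and $s_2$ do not. So a base point lies over $P_0\cup Q_0$ and satisfies $s_1t_1+s_2t_2=0$. By (\ref{ratios}) this requires
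$$\rho:=\Big(\frac{s_1}{s_2}\Big)^2=\omega\,\frac{m_1^2g_1}{m_2^2g_2}$$
to be $-1$ (for $P_0$) or $1$ (for $Q_0$).

In case I we have $g_j=3a^2(1-\omega^j)x$ at both zeros of $g_0$, so $\rho=-\omega^2$. In cases II and III, at $x=1$,
$$\rho=-\omega^2\,\frac{\omega-b}{\omega^2-b}.$$
At $x=b$ in case II the same formula holds with $1/b$ in place of $b$. Hence there are no base points, except in case III with $b=-1$.

In that case $\rho=-1$. There are $4$ points of $C'$ over $x=1$ and $4$ points in $P_0$. The forms $\Phi_1,\Phi_2$ vanish at all $16$ pairs. Changing the sign of $w_1$ changes the sign of $s_1/s_2$, so $\Phi_0$ vanishes at exactly $8$ of them.

We check that these base points have multiplicity $1$. Take local coordinates $w_0$ on $C'$ and $\tau$ on $C$, and put $u_j=w_0\tau z_j/w_j$. The forms $\Phi_1,\Phi_2$ generate the ideal $(u_0-u_1,u_1-u_2)$. Here $u_0$ is $\tau$ times a unit, and $u_1,u_2$ are $w_0$ times units. So the ideal is maximal unless $u_1/u_2=1$ at the point. If $u_1/u_2=1$, then (\ref{t}) gives
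$$\frac{s_1t_1}{s_2t_2}=\frac{\omega m_1}{\omega^2m_2}=\frac{\omega(\omega+1)}{\omega^2(\omega^2+1)}=1,$$
and the point is not a base point. Adding the images under $\sigma$, \emph{in case III with $b=-1$ we get $24$ base points of multiplicity $1$.}

\step{6}
\emph{The ordinary points.} Here $\Phi_1=\Phi_2=0$ is equivalent to
$$\textstyle\sum\omega^jz_j\alpha/w_j=\sum\omega^{2j}z_j\alpha/w_j=0,$$
where the $w_j$ are divided by a local coordinate if $h=0$. This means that
\begin{equation}\label{prop}
(z_0:z_1:z_2)=(w_0:w_1:w_2).
\end{equation}
Then the point of $C$ lies outside the $P_j$ and $Q_j$, so the $X_j$ are finite and, by (\ref{identity}), different from $\nu$. By (\ref{t}), the value of $\Phi_0/\sqrt h$ at a solution of (\ref{prop}) is a non-zero multiple of
$$\Psi:=\sum_j\omega^jm_j\frac{X_j}{X_j-\nu}.$$
We show that $\Psi\neq0$.

Put $U=\sum\omega^jX_j$ and $V=\sum\omega^jX_{j+1}X_{j+2}$. For a variable $\lambda$,
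$$R(\lambda):=\sum_j\frac{\omega^j}{X_j-\lambda}=\frac{V+\lambda U}{\prod(X_j-\lambda)},\qquad
\sum_j\frac{\omega^jX_j}{X_j-\lambda}=\lambda R(\lambda).$$
If $U=0$, then $X_j=\frac13+\kappa\omega^j$ with $\kappa\neq0$, and $V=3\kappa^2\neq0$.

In cases I and II, $\Psi$ is a non-zero multiple of $V+\nu U$. In case I we have $\sum\omega^jg_j=0$, so (\ref{prop}) gives $U=0$ and $\Psi\neq0$.

In case II, the function $V+\nu U$ has finitely many zeros on $E$, since it does not vanish at the zeros of $U$. The $v_j$ are proportional to $b-(1+b)x_j+x_j^2$, so
$$\frac{(1+b)^2}{b}=\frac{\big(\sum\omega^{2j}v_j\big)^2}{\big(\sum v_j\big)\big(\sum\omega^jv_j\big)}.$$
Thus only finitely many values of $b$ allow $\Psi=0$, and $b$ is general.

In case III, $v_j=k(x_j-1)/(x_j-b)$ for some $k\neq0$. With $\lambda=\mu+k$ this reads $X_j-\lambda=k(b-1)/m_j$. As $\sum\omega^jm_j=0$, we get $R(\lambda)=0$. Hence $V=-\lambda U$, and so $U\neq0$. Now $\Psi$ is a non-zero multiple of
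$$\sum_j\frac{\omega^jX_j}{(X_j-\lambda)(X_j-\nu)}=\frac{\lambda R(\lambda)-\nu R(\nu)}{\lambda-\nu}=\frac{\nu U}{\prod(X_j-\nu)}\neq0,$$
where the middle term is read as a derivative if $\lambda=\nu$.

We conclude that \emph{the base points over ordinary points are the solutions of (\ref{prop}) with $h=0$.}

\step{7}
Use $(v_0:v_1:v_2)$ as homogeneous coordinates in the plane of $E$, which is possible because $\mu\neq\frac13$. Let $\gamma=(g_0:g_1:g_2):B\to\m P^2$, and call an ordinary point \emph{special} if its image under $\gamma$ lies on $E$. Equation (\ref{prop}) has solutions exactly over the special points. These points do not depend on $c$. They are finite in number, because $\gamma(B)$ contains $(1:1:1)\notin E$.

We show that special points exist. The points with $x=0,\infty$ map to fixed points of $\sigma$, which are not on $E$. The line $v_0=0$ meets $E$ only at $(0:1:\pm1)$, so the points $x^3=b^3$ of case III do not map to $E$. At the zeros of $g_0$ with $g_1g_2\neq0$, the ratio $g_1/g_2$ is $-\omega$ in case I, and it is a non-constant function of $b$ in cases II and III. So for general $b$ the non-empty set $\gamma^{-1}(E)$ consists of ordinary points.

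In case III with $b=-1$, the divisor $\gamma^*E$ has degree $9$ and its non-ordinary points are the three roots of $x^3=1$. The point $x=1$ maps to $p_0$, where the tangent line to $E$ is $(1-3\mu)v_0+\mu\sum v_j=0$. Since $g_0$ has a simple zero at $x=1$ and $\mu$ is general, these three roots appear in $\gamma^*E$ with multiplicity $1$. So special points exist in this case too.

\step{8}
For general $c$, no zero of $h$ is special, and there is no base point over an ordinary point.

Now choose $c$ so that $h$ vanishes at a special point. The three zeros of $h$ form a $\sigma$-orbit, and $12$ points of $C'$ lie over them. For each of these, (\ref{prop}) has two solutions in $C$, exchanged by $-1\in N$. The map $(z_0:z_1:z_2)$ is an immersion at them, because $C\to E$ is \'etale there and $(z_0^2:z_1^2:z_2^2)$ embeds $E$. By Step 6, $\Phi_0$ is a unit times the local coordinate $\sqrt h$. \emph{This gives $24$ base points of multiplicity $1$.}

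Since $K^2_{C'\times C}=24\,(2g(C')-2)$, we have
$$\deg(\phi)=2g(C')-2-\frac1{24}\sum m_p.$$
From (\ref{genus}) and Steps 4, 5 and 8, the degree is as follows:
$$
\begin{array}{l|c|c|c|c}
 & {\rm I} & {\rm II} & {\rm III},\ b\text{ general} & {\rm III},\ b=-1\\ \hline
c\text{ general} & 24 & 22 & 20 & 19\\
h\text{ vanishing at a special point} & 23 & 21 & 19 & 18
\end{array}
$$

\section{The case $6\leq\deg(\phi)\leq 17$}

Now $E$ is any elliptic curve, with points $\eta_1,\eta_2,\eta_3$ of order $2$. Let $Y$ be its symmetric square, with points $\{x,y\}$ and canonical divisor $K$. It is a ruled surface over $E$; we refer to \cite{CC} for its geometry. Consider the curves
$$T_a=\{\{a,x\}:x\in E\},\qquad F_s=\{\{x,y\}:x+y=s\},$$
$$\Delta_\delta=\{\{x,x+\delta\}:x\in E\},\qquad A_i=\Delta_{\eta_i}.$$
Numerically, $T^2=TF=1$, $F^2=0$ and $-K\sim2T-F\sim A_i$. The pencil $|-2K|$ is free. Its members are the $2A_i$ and the $\Delta_\delta$ with $\delta\neq\eta_i$. Two distinct curves among the $T_a$, $F_s$ and $\Delta_\delta$, $\delta\neq0$, meet transversally.

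Identify $T_y$ with $E$ by $x\mapsto\{y,x\}$. Then $T_a$, $F_s$, $A_i$, $-K$ restrict to the classes of the points $a$, $s-y$, $y+\eta_i$, $y$. Since $T_0$ is a section of the ruling, two numerically equivalent divisors are linearly equivalent if and only if their restrictions to $T_0$ are. All the linear equivalences below follow from this rule.

We have $h^0(F_s)=1$ and $h^1(F_s)=0$. For $n\geq0$, Kodaira vanishing and Riemann--Roch give
$$h^0(T_a-nK)=n+1,\qquad h^1(T_a-nK)=0.$$
In each case we give divisors $Z_i,D_i$ as in Lemma \ref{bidouble} and count the base points of $\langle M_1,M_2,M_3\rangle$. Parameters that are not specified are general.

\subsection{The degrees $6$ to $15$}

\step{1}
Let $2\delta\neq0$, and let the six points $0,w,\pm u,w\pm v$ of $E$ be distinct. Take
$$Z_1=T_w,\qquad Z_2=T_0,\qquad Z_3=F_w,$$
$$D_1=T_u+T_{-u},\qquad D_2=T_{w+v}+T_{w-v},\qquad D_3=\Delta_\delta.$$
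A point lies on at most two curves $T_a$, so Lemma \ref{bidouble} applies. Here $M_i\sim4T$ and $M_i^2=16$.

The divisors $M_1$ and $M_2$ meet at $\{w,0\}$, which is a base point of multiplicity $4$, and at the eight points
$$\{\pm u,w\pm v\},\qquad\{\pm u,0\},\qquad\{w,w\pm v\}.$$
At the first four, $M_1$ and $M_2$ cross transversally. The last four are not on $F_w$, and at each of them $M_1$ or $M_2$ is smooth. So each of the eight points that lies on $\Delta_\delta\cup F_w$ is a base point of multiplicity $1$. We get:
$$
\begin{array}{l|l|c}
\text{conditions} & \text{points on }\Delta_\delta\cup F_w & \deg(\phi)\\ \hline
\text{none} & \text{none} & 12\\
w=\delta+u+v & \{u,w-v\} & 11\\
u=\delta & \{\pm u,0\} & 10\\
u=\delta,\ w=2\delta+v & \{\pm u,0\},\ \{u,w-v\} & 9\\
u=\delta,\ w=2\delta+v,\ 4\delta=0 & \{\pm u,0\},\ \{\pm u,w-v\} & 8\\
u=v=\delta & \text{all but }\{u,w+v\},\ \{-u,w-v\} & 6
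\end{array}
$$

\step{2}
For $r,s,a\in E$ put $w=s-r$ and take
$$Z_1=T_0,\qquad Z_2=F_r,\qquad Z_3=F_s,$$
$$D_1=T_a+F_{r+s-a},\qquad D_2=A_2+T_{w+\eta_2},\qquad D_3=A_3+T_{-w+\eta_3}.$$
Here $M_i\sim3T+F$ and $M_i^2=15$.

Suppose first that $w$ and $a\pm w$ have infinite order. Then no point of $A_2\cup A_3$ lies on two of the three curves $T$ in $D$, so Lemma \ref{bidouble} applies. The divisors $M_2$ and $M_3$ meet at the following nine points:
\begin{align*}
D_2\cap D_3:&\quad\{w+\eta_2,-w+\eta_3\},\ \{w+\eta_2,w+\eta_1\},\ \{-w+\eta_3,-w+\eta_1\};\\
D_2\cap F_s:&\quad\{w+\eta_2,r+\eta_2\},\text{ and }\{x,x+\eta_2\}\text{ with }2x=s+\eta_2;\\
D_3\cap F_r:&\quad\{-w+\eta_3,s+\eta_3\},\text{ and }\{x,x+\eta_3\}\text{ with }2x=r+\eta_3.
\end{align*}
\begin{itemize}
\item For general $r,s,a$, none of them lies on $M_1$. Thus $\deg(\phi)=15$.
\item For $a=r+s+\eta_1$, only the first one does, through $F_{\eta_1}$. It has multiplicity $1$, so $\deg(\phi)=14$.
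\item For $s=-2r+\eta_2$ and $a=-r+\eta_3$, the base points are the first one and $\{a,a+\eta_2\}\in T_a\cap A_2\cap F_s$. Both have multiplicity $1$, so $\deg(\phi)=13$.
\end{itemize}

Finally take $r=s$ general and $a=\eta_1$. The component $F_{2r+\eta_1}$ avoids the intersections of the other components of $D$, so Lemma \ref{bidouble} applies again. The common part $2F_r$ of $M_2$ and $M_3$ contains base points of total multiplicity $2F_rM_1=6$. The set $D_2\cap D_3$ consists of the three points $\{\eta_i,\eta_j\}$, $i\neq j$. Two of them lie on $M_1$, each giving multiplicity $1$. Thus $\deg(\phi)=7$.

\subsection{The degrees $16$ and $17$}

Let $e\in E$ have order $3$ or infinite order. Put $a=2e$ and $P=\{a,-a\}$. The curves $T_a$ and $\Delta_{2a}$ cross transversally at $P$.

We have $-K(T-nK)=1$. So an effective divisor numerically equivalent to $T-nK$ is the sum of an irreducible curve meeting $-K$ once and of components of members of $|-2K|$.

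\step{3}
The reducible members of the pencil $|T_e-K|$ are the $A_i+T_{e+\eta_i}$, and these miss $P$. So exactly one member $H_1$ passes through $P$, and it is irreducible. It cuts on $T_a$ a divisor of degree $2$ and sum $e+a$, which is therefore $(-a)+(5e)$. In particular $H_1$ is smooth at $P$.

\step{4}
We construct a curve $H_2\in|T_0-2K|$ with a double point at $P$. The class $T_0-T_a-2K$ is not effective: it is orthogonal to $K$, and $a$ is not $2$-torsion. Hence restriction identifies $|T_0-2K|$ with the complete system of degree $3$ and sum $2a$ on $T_a$. Let $H_2$ be the member that cuts $2(-a)+(4a)$.

Parametrize $\Delta_{2a}$ by $x\mapsto\{x+a,x-a\}$, so that $P$ corresponds to $x=0$. The class $T_0-2K$ restricts to $(a)+(-a)\equiv2(0)$. Thus $H_2$ meets both $T_a$ and $\Delta_{2a}$ at least twice at $P$. So it is singular at $P$, with multiplicity exactly $2$.

If $H_2$ were the sum of a curve $T_p$ and a divisor $\sim-2K$, then $2p=0$ and $H_2$ could not be singular at $P$. So $H_2$ is irreducible, or is the sum of an irreducible curve and some $A_i$, meeting transversally. Since $H_2\cdot(-2K)=2$, it follows that $H_2$ is reduced with at most double points. It does not contain $T_a$ or $\Delta_{2a}$. It does not contain $H_1$ either, because $2e\neq0$.

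\step{5}
Blow up $P$ and denote strict transforms by a tilde. For general $k\in E$ take
$$Z_1=T_k,\qquad Z_2=T_{k+e},\qquad Z_3=\tilde H_1,$$
$$D_1=\tilde T_a+\tilde\Delta_{2a},\qquad D_2=\tilde H_2,\qquad D_3=T_{2k}.$$
By Step 3, $h^0(Z_3)=1$ and $h^1(Z_3)=0$. We have $D_1D_2=5-4=1$, so $D_1$ and $D_2$ meet only at $\{a,4a\}$, transversally. As $k$ is general, $D$ has only double points. Lemma \ref{bidouble} applies, with $M_i^2=(3T-2K)^2-4=17$.

Each $M_i$ has a part that does not depend on $k$, namely $D_1$, $D_2$, $2Z_3$, and a component that moves with $k$. The three fixed parts have no common component, and the moving curves avoid their pairwise intersections.

The moving curves meet each other at the three distinct points
$$\{k,k+e\},\qquad\{k,2k\},\qquad\{k+e,2k\}.$$
As $k$ varies, the first point describes $\Delta_e\neq H_1$. The other two describe irreducible curves that meet a general $F_s$ in $9$ points, while $D_1F=D_2F=5$. So for general $k$ none of the three is a base point.

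The only possible base point is therefore $\{a,4a\}$, with multiplicity $1$. By Step 3 it lies on $Z_3$ if and only if $4a=5e$, that is, $3e=0$. Hence $\deg(\phi)=17$ if $e$ has infinite order, and $\deg(\phi)=16$ if $e$ has order $3$.

\section{The case $\deg(\phi)=4,5$}

Let $n\in\{3,4\}$ and let $C'$ be the smooth plane quartic $u^n=x^4+1$. Its holomorphic forms are $\theta$, $x\theta$, $u\theta$, where $\theta=dx/u^{n-1}$. Let $E$ be an elliptic curve with holomorphic form $\alpha$, and let $t\in E$ have infinite order. Choose functions $g,f$ on $E$ with
$${\rm div}(g)=(-t)+n(t)-((n-1)t)-n(0),\qquad{\rm div}(f)=2(0)-(t)-(-t).$$
The covering $C\to E$ given by $v^n=g$ is totally ramified at two points and unramified elsewhere. So every character of $\m Z/n$ occurs once in $H^0(K_C)$.

Over the points $-t$, $t$, $(n-1)t$, $0$, the form $\beta=vf\alpha$ has orders $0,0,n-2,1$, and $v\beta$ has orders $1,1,n-3,0$. Both are holomorphic.

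Let $\m Z/n$ act on $C'\times C$ by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, $\zeta^n=1$. By (\ref{pq}), a resolution of the quotient has $q=1$ and $p_g=3$, with canonical forms $\theta\wedge\beta$, $x\theta\wedge\beta$, $uv\,\theta\wedge\beta$. Its canonical map is $(1:x:z)$, where $z=uv$ satisfies $z^n=(x^4+1)g$. Its function field is $\m C(E)(x,z)$, so $\deg(\phi)=\deg(g)=n+1$.

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{GPR}

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem[CP]{CP} G. Carnovale and F. Polizzi, \emph{The classification of surfaces with $p_g=q=1$ isogenous to a product of curves}, Adv. Geom. 9 (2009), 233--256.

\bibitem[Ca]{Ca} F. Catanese, \emph{Singular bidouble covers and the construction of interesting algebraic surfaces}, Contemp. Math. 241 (1999), 97--120.

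\bibitem[CC]{CC} F. Catanese and C. Ciliberto, \emph{Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. 2 (1993), 389--411.

\bibitem[Fa]{Fa} F. Fallucca, \emph{On the classification of product-quotient surfaces with $q=0$, $p_g=3$ and their canonical map}, arXiv:2405.04425.

\bibitem[FG]{FG} F. Fallucca and C. Gleissner, \emph{Some surfaces with canonical maps of degree $10$, $11$ and $14$}, arXiv:2207.02969.

\bibitem[GPR]{GPR} C. Gleissner, R. Pignatelli and C. Rito, \emph{New surfaces with canonical map of high degree}, arXiv:1807.11854.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LY]{LY} C.-J. Lai and S.-K. Yeung, \emph{Examples of surfaces with canonical map of maximal degree}, arXiv:1510.07097.

\bibitem[MP]{MP} M. Mendes Lopes and R. Pardini, \emph{On the degree of the canonical map of a surface of general type}, in: The Art of Doing Algebraic Geometry, Birkh\"auser, 2023; arXiv:2103.01912.

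\bibitem[Pa]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. 417 (1991), 191--213.

\bibitem[Ri1]{Ri1} C. Rito, \emph{A surface with $q=2$ and canonical map of degree $16$}, arXiv:1506.05987.

\bibitem[Ri2]{Ri2} C. Rito, \emph{Surfaces with canonical map of maximum degree}, arXiv:1903.03017.

\bibitem[Se]{Se} F. Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. 171 (1996), 63--81.

\end{thebibliography}

\end{document}
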